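\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prp}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{crl}[lemma]{Corollary}
\newtheorem*{crl*}{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{dfn}[lemma]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\UU}{\mathcal U}
\newcommand{\Z}{\mathcal Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\rest}{{\upharpoonright}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\scope}{sc}

\title{Ultrafilters, $\pi$-bases and almost disjoint traps}
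\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family $\B\subseteq[\omega]^\omega$ is a $\pi$-base of an ultrafilter $\UU$ if each member of $\UU$ almost contains a member of $\B$, and it is a base if moreover $\B\subseteq\UU$. The least sizes of such families are the $\pi$-character $\pi\chi(\UU)$ and the character $\chi(\UU)$.

We prove that, consistently, $\pi\chi(\UU)<\chi(\UU)$ for every non-principal ultrafilter $\UU$ on $\omega$. This answers a question of Chodounsk\'y, Fischer and Greb\'ik. Given $\nu=\nu^{\aleph_0}\geq\aleph_2$ and a strong limit $\lambda>\nu$ with $\omega<\cf(\lambda)\leq\nu$, we construct a ccc extension in which every such ultrafilter has $\pi$-character $\nu$ and character $\lambda=\mathfrak c$. In particular, $\mathfrak r=\aleph_2$ is compatible with arbitrarily large values of $\mathfrak u$.
\end{abstract}

\maketitle

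\section{Introduction}

Given a non-principal ultrafilter $\UU$ on $\omega$, a \emph{$\pi$-base} of $\UU$ is a family $\B\subseteq[\omega]^\omega$ such that for each $X\in\UU$ there is $B\in\B$ with $B\subseteq^*X$. A $\pi$-base contained in $\UU$ is a \emph{base}. The least size of a $\pi$-base is denoted $\pi\chi(\UU)$ and the least size of a base $\chi(\UU)$, so that $\pi\chi(\UU)\leq\chi(\UU)\leq\mathfrak c$. Bell and Kunen \cite{BK} showed that some ultrafilter has $\pi$-character at least $\cf(\mathfrak c)$. Hence, when $\mathfrak c$ is regular, there is an ultrafilter with $\pi\chi(\UU)=\chi(\UU)$. Chodounsk\'y, Fischer and Greb\'ik \cite[Section 2]{CFG} ask whether $\ZFC$ alone provides such an ultrafilter. We show that it does not (see Corollary \ref{answer}):

\begin{thm*}
It is consistent with $\ZFC$ that $\mathfrak c=\aleph_{\omega_1}$ and every non-principal ultrafilter $\UU$ on $\omega$ satisfies $\pi\chi(\UU)=\aleph_2$ and $\chi(\UU)=\aleph_{\omega_1}$.
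\end{thm*}

Under $\CH$ both cardinals equal $\aleph_1$ for every ultrafilter, and so we obtain:

\begin{crl*}
The existence of a non-principal ultrafilter $\UU$ on $\omega$ such that $\pi\chi(\UU)=\chi(\UU)$ is independent of $\ZFC$.
\end{crl*}

The least character of an ultrafilter is the ultrafilter number $\mathfrak u$, and by a theorem of Balcar and Simon \cite{BSi} the least $\pi$-character is the reaping number $\mathfrak r$. If $\mathfrak r=\mathfrak u$, then any ultrafilter of least character satisfies $\pi\chi(\UU)=\chi(\UU)$. Thus a model as above must have $\mathfrak r<\mathfrak u$, as well as a singular continuum which is the $\pi$-character of no ultrafilter. Each of these features is known separately. In a model from \cite{BK} the continuum is $\aleph_{\omega_1}$ and all ultrafilters have $\pi$-character $\aleph_1$, but there $\mathfrak u=\aleph_1$. The consistency of $\mathfrak r<\mathfrak u$ is due to Goldstern and Shelah \cite{GS} and was strengthened to that of $\mathfrak i<\mathfrak u$ by Shelah \cite{Sh92}; both models are countable support extensions with $\mathfrak c=\aleph_2$. The spectra of characters and of $\pi$-characters were investigated by Brendle and Shelah \cite{BSh}. Our construction makes them two distinct singletons, with a wide choice of values (see Theorem \ref{main}):

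\begin{thm*}
Let $\nu=\nu^{\aleph_0}\geq\aleph_2$ and let $\lambda>\nu$ be a strong limit cardinal such that $\omega<\cf(\lambda)\leq\nu$. Then there is a ccc generic extension in which $\mathfrak c=\lambda$ and every non-principal ultrafilter on $\omega$ has $\pi$-character $\nu$ and character $\lambda$.
\end{thm*}

One step of our proof has a parallel in the work of Bardyla, Cancino-Manr\'iquez, Fischer and Switzer \cite{BCFS} on ideal independent families. Their proof of $\mathfrak u\leq\mathfrak s_{mm}$ rests on a counting argument: if fewer than $\mathfrak c$ witnesses have to serve $\mathfrak c$ many test sets, then a single witness serves several of them, and the test sets are arranged so that such a witness is trapped in a set where it cannot lie. We apply a similar count to the members of an ultrafilter base, and we adjoin the traps by forcing. There will be $\nu$ types of test sets. A set which is almost contained in many test sets of type $\alpha$, and whose name does not involve the type $\sigma$, falls into an \emph{$(\alpha,\sigma)$-trap} (see Lemma \ref{trap}). Every $(\alpha,\sigma)$-trap is almost disjoint from every $(\sigma,\alpha)$-trap, so a small base would have two almost disjoint members. A $\pi$-base, on the other hand, may well be an almost disjoint family. Indeed, every ultrafilter in our model is described from the outside by such a family, in the manner of the encompassing families of \cite{BCFS} (see Corollary \ref{encompass}).

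The main difficulty is to have the traps together with enough pseudo-intersections. As in \cite{BK}, we diagonalize all suitably small pieces of all ultrafilters. A trap is obtained by making a fresh copy of a $\Delta$-system of conditions, and this imposes new requirements on pseudo-intersections which were introduced earlier. In Theorem \ref{diag} we show that they nevertheless remain infinite. Inserting copies of names into the past of an iteration is an idea of Shelah \cite{Sh04}, from whom we also borrow the word ``template'', and the traps are made almost disjoint by finite conditions in the style of Hechler \cite{He}. We use no result of either paper: the poset is defined directly, and all of its properties are proved below. Some open questions are collected in the last section.

\section{Preliminaries}

All ultrafilters are non-principal ultrafilters on $\omega$. We write $A\subseteq^*B$ when $A\setminus B$ is finite. A family of subsets of $\omega$ is \emph{centered} if each of its finite subfamilies has infinite intersection, and a \emph{pseudo-intersection} of the family is an infinite set almost contained in all of its members. A set $X$ \emph{splits} $A$ if both $A\cap X$ and $A\setminus X$ are infinite. The \emph{reaping number} $\mathfrak r$ is the least size of a family of infinite sets whose members are not all split by a single set. No set splits all members of a $\pi$-base of an ultrafilter, so $\mathfrak r\leq\pi\chi(\UU)$ for every $\UU$.

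A family $\A\subseteq[\omega]^\omega$ is \emph{ideal independent} if none of its members is almost covered by finitely many others, and $\mathfrak s_{mm}$ is the least size of an infinite maximal such family. Almost disjoint families are ideal independent. For an almost disjoint $\A$ and $A\in\A$, the \emph{complemented filter} $\F(\A,A)$ of \cite{BCFS} consists of the sets which almost contain $A$.

We use the $\Delta$-system lemma in the following form: if $\nu^{\aleph_0}=\nu$ and $S_i$, $i<\nu^+$, are countable sets, then there are $R$ and $J\in[\nu^+]^{\nu^+}$ such that $S_i\cap S_{i'}=R$ for all distinct $i,i'\in J$. We also need the simplest case of the free set lemma.

\begin{lemma}\label{free}
For each $\alpha<\omega_2$ let $d_\alpha$ be a countable set with $\alpha\in d_\alpha$. Then there are $\alpha,\sigma<\omega_2$ such that $\sigma\notin d_\alpha$ and $\alpha\notin d_\sigma$.
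\end{lemma}

\begin{proof}
Pick $\sigma\in\omega_2\setminus\bigcup_{\alpha<\omega_1}d_\alpha$ and then $\alpha\in\omega_1\setminus d_\sigma$.
\end{proof}

From now on $V$ is the ground model, and $\nu<\lambda$ are cardinals such that in $V$
$$\nu=\nu^{\aleph_0}\geq\aleph_2,\qquad \lambda\text{ is a strong limit},\qquad \omega<\cf(\lambda)\leq\nu.$$
Note that $\lambda^{\aleph_0}=\lambda$.

\section{Promises, Templates and Copies}\label{forcing}

In this section we define the forcing notion. The elements of $\lambda\times\omega$ are called \emph{coordinates} and are treated as atoms. Each coordinate $x$ in use will carry a generic function $g_x\colon\omega\to2$, and a condition will be a finite set of formal statements about these functions.

\begin{dfn}
\emph{Literals} and \emph{terms} are generated by the following rules, in which $x\neq y$ are coordinates, $k,n\in\omega$ and $j,j'\in2$.
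\begin{enumerate}
\item The \emph{bit} $[x,k,j]$ is a literal with \emph{head} $x$. We call it a bit at $(x,k)$.
\item The \emph{separation} $[x,j,y,j',n]$ is a literal with heads $x$ and $y$.
\item If $Z$ is a term, then the \emph{promise} $[x,Z,n]$ is a literal with head $x$.
\item A countable set of pairs $(k,q)$, where $k\in\omega$ and $q$ is a finite set of literals, is a term.
\end{enumerate}
Literals of different kinds are regarded as distinct. A set $p$ of literals \emph{witnesses} $k\in Z$ if $(k,q)\in Z$ for some $q\subseteq p$.
\end{dfn}

The bit says that $g_x(k)=j$. The separation says that no $k\geq n$ has both $g_x(k)=j$ and $g_y(k)=j'$. A term describes a subset of $\omega$, and the promise says that this subset contains $g_x^{-1}(1)\setminus n$.

A set $K$ of literals is \emph{closed} if $q\subseteq K$ whenever $[x,Z,n]\in K$ and $(k,q)\in Z$. For a set $E$ of literals, $\cl(E)$ is the least closed set containing $E$, and the \emph{support} $\supp(E)$ is the set of heads of members of $\cl(E)$. The support of a literal $\pi$ is that of $\{\pi\}$. The closure and support of a term $Z$ are those of $\bigcup\{q:(k,q)\in Z\text{ for some }k\}$. Literals and terms are hereditarily countable objects over the coordinates. So they have countable closures and supports, and at most $2^{\aleph_0}$ of them are supported in a given countable set. An injection $f$ between sets of coordinates acts by substitution on the literals and terms supported in its domain. This action is injective and commutes with $\cl$ and $\supp$.

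\begin{dfn}\label{coherent}
A finite set $p$ of literals is \emph{coherent} if:
\begin{enumerate}
\item[(C1)] $p$ contains at most one bit at each $(x,k)$;
\item[(C2)] if $[x,Z,n]\in p$, $[x,k,1]\in p$ and $k\geq n$, then $p$ witnesses $k\in Z$;
\item[(C3)] if $[x,j,y,j',n]\in p$ and $k\geq n$, then $[x,k,j]$ and $[y,k,j']$ are not both in $p$.
\end{enumerate}
\end{dfn}

The next lemma is immediate from the definitions.

\begin{lemma}\label{local}
Let $p$ be coherent.
\begin{enumerate}
\item If $K$ is closed, then $p\cap K$ is coherent. If moreover $\cl(Z)\subseteq K$ and $p$ witnesses $k\in Z$, then so does $p\cap K$.
\item If $f$ is an injection defined on $\supp(p)\cup\supp(Z)$, then $f[p]$ is coherent, and $f[p]$ witnesses $k\in f(Z)$ if and only if $p$ witnesses $k\in Z$.
\end{enumerate}
\end{lemma}

A template specifies which literals may be used.

\begin{dfn}\label{template}
A \emph{template} $T$ consists of a set $I$ of coordinates and of the following data. Each $x\in I$ has a \emph{scope} $\scope(x)\in[\nu]^{\leq\omega}$ and a set $\Z_x$ of terms \emph{attached} to it. Some of the $x\in I$ also have a \emph{label} $(\alpha,\sigma,j)$, where $\alpha,\sigma<\nu$ are distinct and $j\in2$. The \emph{legal} literals are
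\begin{itemize}
\item the bits with head in $I$;
\item the promises $[x,Z,n]$ with $x\in I$ and $Z\in\Z_x$;
\item the separations $[x,j,y,j',n]$ such that, for some $\alpha$ and $\sigma$, the label of $x$ is $(\alpha,\sigma,j)$ and the label of $y$ is $(\sigma,\alpha,j')$.
\end{itemize}
A term is legal if its closure consists of legal literals. For $d\subseteq\nu$ put $I[d]=\{x\in I:\scope(x)\subseteq d\}$. We require:
\begin{enumerate}
\item[(T1)] every $Z\in\Z_x$ is legal and $\supp(Z)\subseteq I[\scope(x)]$;
\item[(T2)] if $x$ has the label $(\alpha,\sigma,j)$, then $\scope(x)=\{\alpha\}$ and $\Z_x=\emptyset$.
\end{enumerate}
The poset $\PP(T)$ consists of the coherent sets of legal literals, ordered by reverse inclusion. A \emph{test coordinate of type $\alpha$} is an unlabelled $c\in I$ with $\scope(c)=\{\alpha\}$ and $\Z_c=\emptyset$.
\end{dfn}

By (T1), the closure of a set of legal literals consists of legal literals. It is essential that the second entry of a label does not count towards the scope.

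A condition $p$ is \emph{balanced of height $m$} if, for every head $x$ of a member of $p$, there is a bit at $(x,k)$ in $p$ exactly when $k<m$. Given a generic filter $G$, a coordinate $x\in I$ and a legal term $Z$, let
$$Y_x^j=\Big\{k:[x,k,j]\in\bigcup G\Big\},\qquad Z^G=\{k:\text{some }p\in G\text{ witnesses }k\in Z\}.$$
We denote the canonical names for these sets by $\dot Y^j_x$ and $\dot Z$. If $x$ has the label $(\alpha,\sigma,j)$, then $Y_x^j$ is called an \emph{$(\alpha,\sigma)$-trap}.

\begin{lemma}\label{basic}
For every template $T$ the poset $\PP(T)$ is ccc, and each condition has balanced extensions of all sufficiently large heights. For every name $\dot X$ for a subset of $\omega$ there is a legal term $Z$ with $\Vdash\dot X=\dot Z$. Moreover, in the generic extension:
\begin{enumerate}
\item $Y_x^0$ and $Y_x^1$ partition $\omega$, for each $x\in I$;
\item $Y_x^1\subseteq^*Z^G$ for each $x\in I$ and $Z\in\Z_x$;
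\item every $(\alpha,\sigma)$-trap has finite intersection with every $(\sigma,\alpha)$-trap.
\end{enumerate}
\end{lemma}

\begin{proof}
By the $\Delta$-system lemma for finite sets, among uncountably many conditions there are two, $p$ and $p'$, which contain the same bits with head $x$ whenever $x$ is a head both of a member of $p$ and of a member of $p'$. Each instance of (C1)--(C3) concerns one literal together with bits sharing a head with it. If the literal is in $p$, then so are all such bits of $p\cup p'$, and similarly for $p'$. Hence $p\cup p'$ is coherent and $\PP(T)$ is ccc.

Let $s(x)=1-j$ if $x$ has a label $(\alpha,\sigma,j)$, and let $s(x)=0$ otherwise. A labelled coordinate is the head of no legal promise, and an unlabelled one is a head of no legal separation. So if a condition has no bit at $(x,k)$, we may add $[x,k,s(x)]$ to it. This gives the balanced extensions and (1). We may also add to a condition any legal promise or separation whose last entry exceeds all $k$ for which the condition has a bit at some $(x,k)$. This gives (2) and (3).

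Finally, given $\dot X$, choose for each $k$ a maximal antichain $A_k$ among the conditions forcing $k\in\dot X$, and put $Z=\{(k,q):k\in\omega,\ q\in A_k\}$.
\end{proof}

Call $M\subseteq I$ \emph{hereditary} if $\supp(Z)\subseteq M$ for all $x\in M$ and $Z\in\Z_x$. For instance, each $I[d]$ is hereditary. For such an $M$, let $L_M$ be the set of legal literals all of whose heads are in $M$. This set is closed, and so $p\rest M=p\cap L_M$ is a condition whenever $p$ is.

\begin{lemma}\label{amalg}
Let $M$ be hereditary, let $p$ be a balanced condition and let $r$ be a condition such that $p\rest M\subseteq r\subseteq L_M$. Then $p\cup r$ is a condition.
\end{lemma}

\begin{proof}
The bits and promises of $p\cup r$ with head in $M$ belong to $r$, and those with head outside $M$ belong to $p$. This gives (C1) and (C2), as well as (C3) for separations with both heads in $M$. Any other separation belongs to $p$ and has a head $y\notin M$. Suppose it is violated at $k$. Then $p$ has a bit at $(y,k)$. Being balanced, $p$ also has a bit at $(x,k)$, where $x$ is the other head. By (C1) for $p\cup r$, the violation occurs already in $p$, a contradiction.
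\end{proof}

We now build the template to be used. There are two kinds of tasks.

\begin{dfn}\label{tasks}
A \emph{diagonalization task} is a pair $(d,\Z)$, where $d\in[\nu]^{\leq\omega}$ and $\Z$ is a set of terms. It is \emph{ready} in a template if every $Z\in\Z$ is legal and supported in $I[d]$.

A \emph{copying task} is a tuple $(B,R,\langle f_i:i<\omega_1\rangle,c,\sigma,j)$ such that:
\begin{itemize}
\item $B$ is a countable closed set of literals, whose support we denote by $S$;
\item $R\subseteq S$, $c\in S\setminus R$, $\sigma<\nu$ and $j\in2$;
\item each $f_i$ is an injection from $S$ to the coordinates which is the identity on $R$, the map $f_0$ is the identity on $S$, and the sets $f_i[S\setminus R]$ are pairwise disjoint.
\end{itemize}
It is \emph{ready} in a template if:
\begin{enumerate}
\item[(R1)] for each $i$, the literals in $f_i[B]$ are legal, and $f_i$ preserves scopes, labels and the absence of a label;
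\item[(R2)] $c$ is a test coordinate;
\item[(R3)] $\sigma\notin\scope(y)$ for all $y\in S$.
\end{enumerate}
A task is \emph{bounded} if, for some $\gamma<\lambda$, all coordinates occurring in it lie in $\gamma\times\omega$.
\end{dfn}

Since $\lambda$ is a strong limit, there are at most $\lambda$ bounded tasks. List them in order type $\lambda$, so that each occurs $\lambda$ many times. We define increasing templates $T_\delta$, $\delta\leq\lambda$, on sets $I_\delta=\bigcup_{\eta<\delta}Q_\eta$, where $Q_\eta\subseteq\{\eta\}\times\omega$. Start with the empty template and take unions at limits. At \emph{step $\delta$} we define $T_{\delta+1}$. If the $\delta$-th task is not ready in $T_\delta$, let $Q_\delta=\emptyset$ and change nothing. Otherwise we \emph{carry out} the task as follows.

\medskip
\emph{Diagonalization step.} Let $Q_\delta$ consist of one unlabelled coordinate $x$ of scope $d$, and attach all members of $\Z$ to $x$.

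\medskip
\emph{Copying step.} Let $\alpha$ be the type of $c$; by (R3), $\alpha\neq\sigma$. Choose $Q_\delta$ and a bijection $h\colon S\to R\cup Q_\delta$ which is the identity on $R$. For $y\in S\setminus R$, give $h(y)$ the scope of $y$ and the label of $y$, if it has one. In addition, give $h(c)$ the label $(\alpha,\sigma,j)$. For each promise $[y,Z,n]\in B$ whose support is not contained in $R$, attach $h(Z)$ to $h(y)$. We associate with this step the maps
$$e^\delta_i=f_i\circ h^{-1}\colon R\cup Q_\delta\to I_\delta\qquad(i<\omega_1).$$

Observe that a copying step may attach new terms to old coordinates, namely to members of $R$. Let $T=T_\lambda$, $I=I_\lambda$ and $\PP=\PP(T)$. From now on $\Z_x$, legality and forcing refer to $T$, unless we say otherwise.

\begin{lemma}\label{construction}
Each $T_\delta$ is a template, and the following hold.
\begin{enumerate}
\item The scope and the label of a coordinate, and whether it is a test coordinate, do not change after its creation.
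\item If $Z$ is attached to $y$ at step $\delta$, then $\{y\}\cup\supp(Z)$ is contained in $I_{\delta+1}$ and meets $Q_\delta$. In particular, $\delta$ is determined by $y$ and $Z$.
\item At a copying step $\delta$ only countably many attachments are made, and all literals in $h[B]$ become legal. If $Z$ is attached to $y$ at this step, then $\{y\}\cup\supp(Z)\subseteq R\cup Q_\delta$, and for each $i$ the term $e^\delta_i(Z)$ was attached to $e^\delta_i(y)$ before step $\delta$.
\item Every bounded task which is ready in $T$ is carried out $\lambda$ many times. In particular, there are $\lambda$ test coordinates of each type $\alpha<\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
A diagonalization step clearly yields a template, so consider a copying step. The promises in $B$ supported in $R$ are fixed by $h$, and the images of the other promises are made legal. The heads of a separation in $B$ are labelled, hence different from $c$, and so $h$ preserves their labels. Thus all literals in $h[B]$ become legal. As $h[B]$ is closed and $h$ preserves scopes, (T1) persists. A term is attached to $h(y)$ only if some term was already attached to $y$. Hence no term is attached to a labelled coordinate, including $h(c)$, or to an old test coordinate. This gives (T2) and (1). Item (2) and the rest of (3) follow directly from the construction and (R1).

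By (1) and (2), a literal supported in $\gamma\times\omega$ which is legal in $T$ is legal in $T_\delta$ for all $\delta\geq\gamma$. So a bounded task which is ready in $T$ is ready in $T_\delta$ for all sufficiently large $\delta<\lambda$, and (4) follows. The test coordinates come from the tasks $(\{\alpha\},\emptyset)$.
\end{proof}

\begin{crl}\label{continuum}
$\PP$ preserves cardinals and cofinalities and forces $\mathfrak c=\lambda$.
\end{crl}

\begin{proof}
The poset is ccc, and there are only $\lambda^{\aleph_0}=\lambda$ terms. A test coordinate $c$ is a head of no legal promise or separation, so either bit at $(c,k)$ can be added to a condition which has none. Hence the sets $Y^1_c$ are pairwise distinct.
\end{proof}

\section{Small $\pi$-Bases for All Ultrafilters}

A coordinate $x$ created at a diagonalization step keeps receiving terms at later copying steps, and $Y_x^1$ is almost contained in the values of all of them. The following theorem shows that this does no harm. Roughly, finitely many copies can always be moved back to originals, and the labels lost in doing so point to types outside the scope of $x$.

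\begin{thm}\label{diag}
Suppose that $x$ is created at step $\gamma$ by the diagonalization task $(d,\Z)$ and that $\PP$ forces $\{\dot Z:Z\in\Z\}$ to be centered. Then $\PP$ forces that $\dot Y_x^1$ is a pseudo-intersection of this family.
\end{thm}

\begin{proof}
By Lemma \ref{basic}, it suffices to show that $\dot Y^1_x$ is forced to be infinite. We first isolate the part $M$ of the template on which $x$ depends. Put $M_0=I[d]\cap I_\gamma$ and $M\cap I_{\gamma+1}=M_0\cup\{x\}$. By recursion on $\delta>\gamma$, let
$$M\cap Q_\delta=\{y\in Q_\delta:e_i^\delta(y)\in M\text{ for all }i<\omega_1\}$$
if $\delta$ is a copying step, and let $M\cap Q_\delta=\emptyset$ otherwise. The maps $e_i^\delta$ preserve scopes, so $M\subseteq I[d]$.

\begin{claim}\label{memory}
Let $y\in M$ and let $Z$ be attached to $y$ at step $\delta$. If $\delta\leq\gamma$, then $\supp(Z)\subseteq M_0$. If $\delta>\gamma$, then $\delta$ is a copying step,
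$$\supp(Z)\subseteq M_0\cup(M\cap Q_\delta)\quad\text{and}\quad y\in M_0\cup\{x\}\cup Q_\delta.$$
In particular, $M$ is hereditary and $x\notin\supp(Z)$.
\end{claim}

\begin{proof}
If $\delta\leq\gamma$, then $\supp(Z)\subseteq I_\gamma$, and $\supp(Z)\subseteq I[d]$ by (T1). For $\delta>\gamma$ we argue by induction. A diagonalization step after $\gamma$ attaches terms only to its new coordinate, which is not in $M$. So $\delta$ is a copying step; let $R$ be the corresponding set and write $e_i=e_i^\delta$.

For each $i$ we have $e_i(y)\in M$, either because $y\in R$ or by the definition of $M\cap Q_\delta$. Also, $e_i(Z)$ was attached to $e_i(y)$ before step $\delta$. By the inductive hypothesis, $e_i[\supp(Z)]\subseteq M\setminus\{x\}$ for all $i$, and hence $\supp(Z)\subseteq M\setminus\{x\}$.

It remains to show that $W=\{y\}\cup\supp(Z)$ misses $Q_\eta$ whenever $\gamma<\eta<\delta$. Suppose that $z\in W\cap Q_\eta$. Then $z\in R$, so $z\in e_i[W]$ for all $i$. By the inductive hypothesis and Lemma \ref{construction}(2), this is possible only if $\eta$ is a copying step and, for every $i$, the term $e_i(Z)$ was attached to $e_i(y)$ at step $\eta$. However, $W$ meets $Q_\delta$, so the sets $e_i[W]\setminus R$ are non-empty and pairwise disjoint. Thus uncountably many attachments were made at step $\eta$, contrary to Lemma \ref{construction}(3).
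\end{proof}

\begin{claim}\label{move}
Let $r\subseteq L_M$ be a condition, let $\F\subseteq\Z_x$ be finite and let $m\in\omega$. Put $K=\cl(r)\cup\bigcup_{Z\in\F}\cl(Z)$. Then there are $k\geq m$ and a condition $r'$ such that $r\subseteq r'\subseteq K$ and $r'$ witnesses $k\in Z$ for every $Z\in\F$.
\end{claim}

\begin{proof}
Note that $K$ is a countable closed subset of $L_M$. Let $\delta\geq\gamma$ be the last step at which a member of $\F$ was attached to $x$, with $\delta=\gamma$ if $\F$ is empty. We proceed by induction on $\delta$, for all $r$ and $\F$ simultaneously.

If $\delta=\gamma$, then $\F\subseteq\Z$. By the assumption on $\Z$, there are $k\geq m$ and a condition $r''\supseteq r$ witnessing $k\in Z$ for all $Z\in\F$. By Lemma \ref{local}, $r'=r''\cap K$ is as required.

Let $\delta>\gamma$. Then $\delta$ is a copying step; let $R,c,\sigma,h$ be its data. Some term is attached to $x$ at this step, so $x\in R$, and (R3) gives
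\begin{equation}\label{invisible}
\sigma\notin d.
\end{equation}
Choose $i<\omega_1$ such that $e_i^\delta[Q_\delta]$ is disjoint from the countable set $\supp(K)$. Define $e$ on $\supp(K)$ by letting it agree with $e_i^\delta$ on $Q_\delta$ and with the identity elsewhere. Then $e$ is injective, and its range is contained in $M$ by the definition of $M\cap Q_\delta$. We check that $e[K]\subseteq L_M$. For bits this is clear.

Consider a separation in $K$. Its heads lie in $M\subseteq I[d]$ and have labels of the form $(\beta,\tau,j)$ and $(\tau,\beta,j')$. By (T2), both $\beta$ and $\tau$ belong to $d$. So by \eqref{invisible} neither head is $h(c)$. Since $e$ preserves the labels of all other coordinates, the image of the separation is legal.

Consider a promise $[y,Z,n]\in K$. If its support misses $Q_\delta$, then $e$ fixes it. Otherwise, by Claim \ref{memory}, $Z$ was attached to $y$ at step $\delta$. Then its support is contained in $R\cup Q_\delta$, where $e$ agrees with $e_i^\delta$, and its image is legal by Lemma \ref{construction}(3).

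Thus $e[r]$ is a condition contained in $L_M$. The members of $\F$ attached to $x$ before step $\delta$ are fixed by $e$. Those attached at step $\delta$ are sent to terms which were attached to $e^\delta_i(x)=x$ before step $\delta$. So the inductive hypothesis applies to $e[r]$ and $e[\F]$. It yields $k\geq m$ and a condition $r''$ such that $e[r]\subseteq r''\subseteq e[K]$ and $r''$ witnesses $k\in e(Z)$ for all $Z\in\F$. The set $r'=e^{-1}[r'']$ is contained in $K$, so it consists of legal literals. By Lemma \ref{local} it is as required.
\end{proof}

Now let $p$ be a balanced condition of height $m$, and let $\F$ be the set of terms $Z$ such that $[x,Z,n]\in p$ for some $n$. Apply Claim \ref{move} to $p\rest M$, $\F$ and $m$, obtaining $K$, $k$ and $r'$. By Lemma \ref{amalg}, $p\cup r'$ is a condition. Each member of $K\setminus p$ lies in the closure of a term attached to a member of $M$, so by Claim \ref{memory} it does not have $x$ as a head. Therefore $p\cup r'$ has no bit at $(x,k)$, and it witnesses $k\in Z$ for each of its promises $[x,Z,n]$. Since $x$ is unlabelled, $p\cup r'\cup\{[x,k,1]\}$ is a condition. Every condition has balanced extensions of arbitrarily large height, so $\dot Y^1_x$ is forced to be infinite.
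\end{proof}

In $V$, fix a cofinal set $C\subseteq\lambda$ of size $\cf(\lambda)$ and let $D=[\nu]^{\leq\omega}\times C$, ordered coordinatewise. Then $|D|=\nu$ and every countable subset of $D$ has an upper bound. The latter remains true in $V[G]$, since $\PP$ is ccc.

\begin{thm}\label{pibase}
In $V[G]$, for every ultrafilter $\UU$ there are infinite sets $Y_t$, $t\in D$, such that for each $X\in\UU$ there is $s\in D$ with $Y_t\subseteq^*X$ for all $t\geq s$. In particular, $\pi\chi(\UU)\leq\nu$.
\end{thm}

\begin{proof}
Fix a name $\dot\UU$ for $\UU$ which is forced by the empty condition to be an ultrafilter. Working in $V$, for $t=(d,\gamma)\in D$ let $\Z^t$ be the set of all legal terms $Z$ such that
$$\supp(Z)\subseteq I[d]\cap I_\gamma\quad\text{and}\quad\Vdash\dot Z\in\dot\UU.$$
The task $(d,\Z^t)$ is bounded and ready in $T$, so it creates some coordinate $x_t$. By Theorem \ref{diag}, $Y_t=Y^1_{x_t}$ is a pseudo-intersection of $\{Z^G:Z\in\Z^t\}$.

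Let $X\in\UU$. Mixing a name for $X$ with the name for $\omega$, we get a name for $X$ which is forced by the empty condition to belong to $\dot\UU$. By Lemma \ref{basic}, we may assume that it is $\dot Z$ for a legal term $Z$. Since $\supp(Z)$ is countable and $\cf(\lambda)>\omega$, there is $s\in D$ with $Z\in\Z^s$. Then $Z\in\Z^t$ for all $t\geq s$.
\end{proof}

\begin{prp}\label{reaping}
In $V[G]$ we have $\mathfrak r\geq\nu$.
\end{prp}

\begin{proof}
We show that if $Z$ is a legal term supported in $I[d]$, $Z^G$ is infinite and $c$ is a test coordinate of type $\alpha\notin d$, then $Y_c^1$ splits $Z^G$. Let $p$ be a balanced condition of height $m$ forcing that $\dot Z$ is infinite, and let $j\in2$. Choose $k\geq m$ and a condition $p'\supseteq p$ witnessing $k\in Z$. By Lemmas \ref{local} and \ref{amalg}, $p\cup(p'\rest I[d])$ is a condition witnessing $k\in Z$. It has no bit at $(c,k)$, so we may add $[c,k,j]$ to it. By density, $Z^G\cap Y_c^j$ is infinite.

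Given fewer than $\nu$ infinite sets, choose for each a legal term and a countable $d$ such that $I[d]$ contains its support. Some $\alpha<\nu$ lies in none of these sets $d$, and a test coordinate of type $\alpha$ yields a set splitting all the given ones.
\end{proof}

In \cite{BCFS}, a maximal ideal independent family $\A$ is called $\UU$-encompassing if it is disjoint from $\UU$ and each member of $\UU$ lies in all but countably many of its complemented filters. In our model every ultrafilter has a small family of a similar kind. We use the theorem of Baumgartner, Hajnal and M\'at\'e \cite{BHM} that any indexed family of fewer than $\mathfrak c$ infinite subsets of $\omega$ can be shrunk to pairwise almost disjoint infinite sets.

\begin{crl}\label{encompass}
In $V[G]$, for every ultrafilter $\UU$ there are an almost disjoint family $\A$ of size $\nu$ with $\A\cap\UU=\emptyset$ and a proper $\sigma$-ideal $\mathcal N$ on $\A$ such that $\{A\in\A:X\notin\F(\A,A)\}\in\mathcal N$ for every $X\in\UU$.
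\end{crl}

\begin{proof}
Shrink the sets $Y_t$ of Theorem \ref{pibase} to pairwise almost disjoint infinite sets $A_t$. At most one of them is in $\UU$; if there is one, replace it by an infinite subset outside $\UU$. Let $\A=\{A_t:t\in D\}$ and let $\mathcal N$ be generated by the sets $\{A_t:t\not\geq s\}$, $s\in D$.
\end{proof}

\section{Traps and Large Characters}

We now use the copying steps to show that a set which serves many test coordinates of one type is trapped.

\begin{lemma}\label{trap}
Let $d\in[\nu]^{\leq\omega}\cap V$, $\alpha\in d$, $\sigma\in\nu\setminus d$ and $j\in2$, and let $Z$ be a legal term supported in $I[d]$. In $V[G]$, if $Z^G\subseteq^*Y_c^j$ for more than $\nu$ test coordinates $c$ of type $\alpha$, then $Z^G$ is almost contained in an $(\alpha,\sigma)$-trap.
\end{lemma}

\begin{proof}
Work in $V$ and let $p$ be a balanced condition forcing the hypothesis. It suffices to find an extension of $p$ forcing the conclusion. There are $n\in\omega$, distinct test coordinates $c_i$ of type $\alpha$ and balanced conditions $p_i\supseteq p$, for $i<\nu^+$, such that
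$$p_i\Vdash\dot Z\setminus n\subseteq\dot Y_{c_i}^j.$$
Let $q_i=p_i\rest I[d]$. Then for each $i$:

\medskip
$(\ast)_i$ There are no $k\geq n$ and condition $r\supseteq q_i$ such that $r$ witnesses $k\in Z$ and $[c_i,k,1-j]\in r$.
\medskip

Indeed, for such $k$ and $r$, Lemmas \ref{local} and \ref{amalg} show that $p_i\cup(r\rest I[d])$ is an extension of $p_i$ forcing $k\in\dot Z\setminus\dot Y^j_{c_i}$.

Let $B_i$ consist of $\cl(q_i)\cup\cl(Z)$ and of all bits with head $c_i$. It is a countable closed set of legal literals, and $S_i=\supp(B_i)\subseteq I[d]$. Passing to a subsequence of length $\nu^+$ and renumbering, we may assume that:
\begin{enumerate}
\item the sets $S_i$ form a $\Delta$-system with root $R$, and $c_i\notin R$ for all $i$;
\item there is $\gamma<\lambda$ such that $S_i\subseteq I_\gamma$ for all $i$;
\item there are bijections $f_i\colon S_0\to S_i$, with $f_0$ the identity, which fix $R$ pointwise, preserve scopes, labels and the absence of a label, and satisfy $f_i(c_0)=c_i$ and $f_i[q_0]=q_i$.
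\end{enumerate}
For (1) use the $\Delta$-system lemma, and for (2) the assumption $\omega<\cf(\lambda)\leq\nu$. For (3), identify each $S_i\setminus R$ with an initial segment of $\omega$. After this identification there are at most $\nu^{\aleph_0}=\nu$ possibilities for the initial segment, the scopes, the labels, $c_i$ and $q_i$.

The supports of $Z$ and of $p\rest I[d]$ are contained in every $S_i$, hence in $R$. In particular, $f_i[B_0]=B_i$. Therefore
$$(B_0,R,\langle f_i:i<\omega_1\rangle,c_0,\sigma,j)$$
is a bounded copying task which is ready in $T$. Let $h$ be the bijection used at a step where it is carried out, and put $q=h[q_0]$ and $c=h(c_0)$. The label of $c$ is $(\alpha,\sigma,j)$. By Lemmas \ref{local} and \ref{construction}(3), $q$ is a condition. Since $h$ fixes $R$ and preserves scopes, $p\rest I[d]\subseteq q\subseteq L_{I[d]}$. So $p\cup q$ is a condition by Lemma \ref{amalg}.

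We claim that $q\Vdash\dot Z\setminus n\subseteq\dot Y_c^j$. Otherwise there are $k\geq n$ and a condition $r\supseteq q$ which witnesses $k\in Z$ and contains $[c,k,1-j]$. The closed set $h[B_0]$ contains $q$, this bit and $\cl(Z)$, as $h(Z)=Z$. By Lemma \ref{local}, the set $h^{-1}[r\cap h[B_0]]$ is coherent, contains $q_0$ and $[c_0,k,1-j]$, and witnesses $k\in Z$. Being a subset of $B_0$, it is a condition. This contradicts $(\ast)_0$. Hence $p\cup q$ forces that $\dot Z$ is almost contained in the $(\alpha,\sigma)$-trap $\dot Y_c^j$.
\end{proof}

The counting argument can now be carried out.

\begin{thm}\label{character}
In $V[G]$ every ultrafilter has character $\lambda$.
\end{thm}

\begin{proof}
As $\mathfrak c=\lambda$, it is enough to rule out a base $\B$ of an ultrafilter with $|\B|<\lambda$. Suppose that $\B$ is such a base and fix $\alpha<\omega_2$. For each of the $\lambda$ test coordinates $c$ of type $\alpha$ there is a pair $(X,j)\in\B\times2$ with $X\subseteq^*Y_c^j$. Since $|\B|\cdot\nu<\lambda$, a single pair $(X_\alpha,j_\alpha)$ serves more than $\nu$ of them. Choose a legal term $Z_\alpha$ with $Z_\alpha^G=X_\alpha$ and a set $d_\alpha\in[\nu]^{\leq\omega}\cap V$ such that $\alpha\in d_\alpha$ and $\supp(Z_\alpha)\subseteq I[d_\alpha]$.

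By Lemma \ref{free}, applied in $V[G]$, there are $\alpha,\sigma<\omega_2$ with $\sigma\notin d_\alpha$ and $\alpha\notin d_\sigma$. By Lemma \ref{trap}, $X_\alpha$ is almost contained in an $(\alpha,\sigma)$-trap and $X_\sigma$ is almost contained in a $(\sigma,\alpha)$-trap. By Lemma \ref{basic}(3), the set $X_\alpha\cap X_\sigma$ is finite, although it belongs to a non-principal ultrafilter. This is a contradiction.
\end{proof}

Corollary \ref{continuum}, Theorem \ref{pibase}, Proposition \ref{reaping} and Theorem \ref{character} together give:

\begin{thm}\label{main}
Let $\nu=\nu^{\aleph_0}\geq\aleph_2$ and let $\lambda>\nu$ be a strong limit cardinal such that $\omega<\cf(\lambda)\leq\nu$. Then the ccc poset $\PP$ forces that every ultrafilter $\UU$ satisfies
$$\pi\chi(\UU)=\mathfrak r=\nu<\lambda=\mathfrak u=\mathfrak c=\chi(\UU).$$
\end{thm}

\begin{crl}\label{answer}
If $\ZFC$ is consistent, then so is $\ZFC$ together with the statement that $\mathfrak c=\aleph_{\omega_1}$ and every ultrafilter has $\pi$-character $\aleph_2$ and character $\aleph_{\omega_1}$.
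\end{crl}

\begin{proof}
Apply Theorem \ref{main} over a model of $\GCH$, with $\nu=\aleph_2$ and $\lambda=\aleph_{\omega_1}$.
\end{proof}

\begin{remark}
The restriction $\omega<\cf(\lambda)\leq\nu$ is necessary, by K\"onig's theorem and the theorem of Bell and Kunen quoted in the introduction. For the same reason, $\aleph_{\omega_1}$ is the least possible value of $\mathfrak c$ in a model where $\pi\chi(\UU)<\chi(\UU)$ for all $\UU$.
\end{remark}

\begin{remark}
Since $\mathfrak u\leq\mathfrak s_{mm}$ by \cite{BCFS}, our model satisfies $\mathfrak s_{mm}=\lambda$. So the families of Corollary \ref{encompass} cannot be chosen maximal ideal independent.
\end{remark}

\section{Conclusion and Open Questions}

The assumption $\nu\geq\aleph_2$ was used only to apply Lemma \ref{free}, and that lemma is false with $\omega_1$ in place of $\omega_2$. We do not know whether the value obtained by Bell and Kunen is compatible with our conclusion.

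\begin{question}
Is it consistent that every ultrafilter has $\pi$-character $\aleph_1$, while $\mathfrak u>\aleph_1$?
\end{question}

In our models all ultrafilters have the largest possible character, and in particular $\mathfrak u$ is singular. It is not clear whether either feature is needed.

\begin{question}
Does $\mathfrak u<\mathfrak c$ imply that there is an ultrafilter $\UU$ with $\pi\chi(\UU)=\chi(\UU)$? Does the regularity of $\mathfrak u$ imply it?
\end{question}

Finally, Lemma \ref{trap} needs more than $\nu$ test coordinates. If infinitely many were enough, the proof of Theorem \ref{character} would show that there are no $p$-points. This suggests:

\begin{question}
Is there a $p$-point in the model of Corollary \ref{answer}?
\end{question}

\end{document}
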